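\documentclass{article}
\usepackage{bm,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\E{{\rm E}}
\def\T{{\sf T}}
\def\eps{\varepsilon}
\allowdisplaybreaks
\makeatletter
\renewcommand\@biblabel[1]{}
\makeatother
\begin{document}

\title{Optimal schedules for Parrondo's paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parrondo's paradox is usually studied by fixing an order in which to play two games and computing its rate of profit.  We optimize over all orders.  For a fair coin and any fair or losing capital-dependent game of modulus 3, we prove that if some schedule wins, then $ABABB$ wins and is the only optimal pattern.  For the history-dependent games, a pattern $AB(ABB)^k$ is optimal throughout the parameter region containing the original example.  Elsewhere in the same family there are uncountably many games with a Sturmian optimal schedule and no periodic one.  When longer memory is allowed, it is undecidable whether two losing games, one of them a single coin, can be combined into a winning pattern.
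\end{abstract}

\section{Introduction}

Each of Parrondo's games consists of one coin toss for a stake of one unit.  Game $A$ is won with probability ${1\over2}-\eps$, where $\eps\ge0$ is small.  The \textit{capital-dependent} game $B$ is won with probability $p_i$ when the player's capital is congruent to $i$ modulo 3.  In the parametrization of Ethier and Lee (2009),
\begin{equation}\label{capital}
p_0:={\rho^2\over1+\rho^2}-\eps,\qquad p_1=p_2:={1\over1+\rho}-\eps,
\end{equation}
and Parrondo's own example has $\rho=1/3$.  The \textit{history-dependent} game $B$ is won with probability $p_0$ after two losses, $p_3$ after two wins, and $p_1$ otherwise, where
\begin{equation}\label{history}
p_0:={1\over1+\kappa}-\eps,\qquad p_1:={\lambda\over1+\lambda}-\eps,\qquad p_3:=1-{\lambda\over1+\kappa}-\eps,
\end{equation}
with $\kappa>0$ and $0<\lambda<1+\kappa$.  The example of Parrondo, Harmer, and Abbott (2000) has $\kappa=1/9$ and $\lambda=1/3$.  All these games are fair for $\eps=0$ and losing for $\eps>0$, yet alternating between $A$ and $B$ can produce a profit.

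A \textit{schedule} is an infinite sequence of $A$s and $B$s, chosen without seeing the tosses.  A \textit{pattern} is a periodic schedule, which we name by one period.  Ethier and Lee (2009) proved limit theorems for random mixtures and for the patterns $A^rB^s$, and they observed that the pattern version of the paradox has a less satisfactory explanation than the mixture version.  This leaves two basic questions.  Given two games, does any schedule win?  If so, which schedule wins most?

The second question has a long computational history.  Ekhad and Zeilberger (2000) evaluated patterns by computer algebra, and Velleman and Wagon (2001) found $ABABB$ to be the best pattern of period at most 12 for the original capital-dependent games.  See also Behrends (2002).  The closest earlier work is that of Dinis (2008), who ran backward induction on a $2000\times2000$ grid, with $\rho=1/3$ and $\eps=0$, and saw it settle on $ABABB$.  Luck (2019) enumerated periods up to 30 in the limit $\rho\to1$ and, referring to Dinis, stated that $ABABB$ is best for every $\rho\in(0,1)$.  We know of no proof, even for $\rho=1/3$.  Aperiodic schedules were studied by Luck (2019) and by Pires et al.\ (2024), but we know of no Parrondo games for which one had been shown to beat every pattern.

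Section 2 sets up the problem.  Section 3 answers both questions for a fair coin and \textit{every} fair or losing game of modulus 3, with three arbitrary coins: the best rate of profit is that of $ABABB$ or zero, whichever is larger.  The optimality of $ABABB$ survives small perturbations of both games.  Section 4 treats (\ref{history}).  It finds an optimal pattern whenever $\kappa<\lambda<1$, and it shows that for uncountably many parameters with $\kappa>\lambda>1$ no pattern is optimal.  Section 5 shows that for history-dependent games of arbitrary finite memory no algorithm can answer the first question, so that there is no effective general criterion for the pattern version of the paradox.  Section 6 disproves an expectation of Ethier and Lee (2019) about larger moduli and lists what we leave open.

Several ideas come from other areas.  Our value functions are the subactions of ergodic optimization (Jenkinson 2019), and certifying an optimal product by finitely many affine functions is the idea of the invariant polytope method (Guglielmi and Protasov 2013).  Sturmian optimizers occur in Hajek (1985), Bousch (2000), and Bousch and Mairesse (2002), and they arise from threshold rules in Dance and Silander (2019).  Undecidability for probabilistic automata goes back to Paz (1971), and Chatterjee et al.\ (2024) proved it for general ergodic unobservable decision processes.  Those constructions may prescribe all the transition matrices.  In ours, one of the only two actions is a memoryless coin, and the state is just the record of recent wins and losses.  None of our proofs relies on machine computation.

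\section{A general formulation of the scheduling problem}

Let $\bm P_A$ and $\bm P_B$ be transition matrices on a finite set, each possible transition carrying a payoff $\pm1$.  Given a schedule $\omega=\omega_1\omega_2\cdots$, let $\{X_t\}_{t\ge0}$ be the Markov chain whose $t$th step uses $\bm P_{\omega_t}$.  Let $\xi_t$ be the payoff of that step, and put $S_n:=\xi_1+\cdots+\xi_n$.

We assume that, for some $k$, every product of $k$ of these matrices has positive entries.  This holds with $k=2$ for modulus 3, and with $k$ equal to the memory for history-dependent games, as long as all win probabilities lie in $(0,1)$.  The initial distribution is then forgotten at an exponential rate that is uniform in $\omega$.  In particular, changing it changes $\E[S_n]$ by at most a constant $C_0$, independent of $n$ and $\omega$.

Define the \textit{rate} of $\omega$ and the \textit{optimal rate} by
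$$
\mu_\omega:=\limsup_{n\to\infty}n^{-1}\E[S_n],\qquad \mu^*:=\sup_\omega\mu_\omega.
$$
For a pattern the limit exists.  We call $\omega$ \textit{winning}, \textit{fair}, or \textit{losing} according to the sign of $\mu_\omega$, and \textit{optimal} if $\mu_\omega=\mu^*$.  The following standard facts justify these definitions.

\begin{theorem}
For every schedule, $(S_n-\E[S_n])/n\to0$ a.s.  Moreover, $\mu^*$ is the supremum of the rates of patterns, and $|\mu^*-n^{-1}\max_\omega\E[S_n]|\le C_0/n$.
\end{theorem}

\begin{remark}
Thus a winning schedule exists if and only if a winning pattern does.  By conditioning, a random schedule independent of the tosses also satisfies $\limsup_n S_n/n\le\mu^*$ a.s.
\end{remark}

\begin{proof}
The martingale $\E[S_n\mid X_0,\ldots,X_t]$, $0\le t\le n$, has increments bounded by $C_0+2$, so the first assertion follows from Azuma's inequality and the Borel--Cantelli lemma.  Any $n$ consecutive games earn at most $\max_\omega\E[S_n]+C_0$ in expectation.  Repeating a maximizing word of length $n$ earns at least $\max_\omega\E[S_n]-C_0$ per period.
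\end{proof}

\section{Schedules of capital-dependent games}

Let $A$ be the fair coin, and let $B$ have arbitrary win probabilities $p_0,p_1,p_2\in(0,1)$.  Put $q_i:=1-p_i$, $z_i:=p_i-q_i$, $\bm\zeta:=(z_0,z_1,z_2)^\T$, and
$$
\beta:={z_0+z_1+z_2\over3},\qquad d:=p_0p_1p_2+q_0q_1q_2={1+z_0z_1+z_1z_2+z_2z_0\over4}.
$$
The stationary distribution of $\bm P_B$ (Ethier and Lee 2009, Section 3) gives
\begin{equation}\label{muB}
\mu_B={3(z_0+z_1+z_2+z_0z_1z_2)\over4(2+d)}.
\end{equation}

Since $\bm P_B$ has trace 0 and determinant $d$, its characteristic polynomial is $(t-1)(t^2+t+d)$.  With $\bm\zeta^\circ:=\bm\zeta-\mu_B\bm1$, it follows that
\begin{equation}\label{CH}
(\bm P_B^2+\bm P_B+d\bm I)\bm\zeta^\circ=\bm0,
\end{equation}
because the left side is a constant vector of stationary mean 0.  Let $\bm u$ be the uniform distribution.  Then $\bm\pi\bm P_A=(3\bm u-\bm\pi)/2$ for every distribution $\bm\pi$, and
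$$
\bm u\bm P_B\bm\zeta={1\over6}\sum_i\big[z_{i+1}+z_{i-1}+z_i(z_{i+1}-z_{i-1})\big]=\beta=\bm u\bm\zeta.
$$
We start the chain from $\bm u$.  Its distribution $\bm\pi$ at any time therefore satisfies $(\bm\pi\bm\zeta^\circ,\bm\pi\bm P_B\bm\zeta^\circ)=(\beta-\mu_B)(x,y)$, where $(x,y)$ starts at $(1,1)$ and is moved by the maps
$$
A(x,y):=\Big({3-x\over2},{3-y\over2}\Big),\qquad B(x,y):=(y,-y-dx).
$$
The expected payoff from $(x,y)$ is 0 for game $A$ and $\mu_B+(\beta-\mu_B)x$ for game $B$.

Put
$$
\Delta:=20-12d+d^3,\qquad g:={9(12-2d-d^2)\over5\Delta},
$$
and let $g_A$ and $g_B$ be any numbers with $2g_A+3g_B=5g$.  For a function $f$ of $(x,y)$, define
$$
T_Af:=f\circ A-g_A,\qquad T_Bf:=x+f\circ B-g_B.
$$
Let $f_0,\ldots,f_4$ be the affine functions in Table 1.  Substitution shows that
\begin{equation}\label{cycle}
f_0=T_Af_1,\quad f_1=T_Bf_2,\quad f_2=T_Af_3,\quad f_3=T_Bf_4,\quad f_4=T_Bf_0.
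\end{equation}
Hence, along the pattern $ABABB$, the sum of $x$ over the three plays of $B$ averages $5g$ per period, and
\begin{equation}\label{ABABB}
\mu_{ABABB}={3\over5}\,\mu_B+{9(12-2d-d^2)\over5(20-12d+d^3)}\,(\beta-\mu_B).
\end{equation}

\begin{table}[htb]
\caption{The functions $\Delta f_i$.  Here $G_A:=\Delta g_A$ and $G_B:=\Delta g_B$.}
\begin{center}
\begin{tabular}{cccc}\hline
$i$ & coefficient of $x$ & coefficient of $y$ & constant\\ \hline
0 & $-(10+d-2d^2)$ & $-(2-d-d^2)$ & $0$\\
1 & $20+2d-4d^2$ & $4-2d-2d^2$ & $G_A-36+9d^2$\\
2 & $-(10-2d+d^2)$ & $-(14-4d-d^2)$ & $72-18d-G_A-2G_B$\\
3 & $20-4d+2d^2$ & $28-8d-2d^2$ & $-2G_B$\\
4 & $20-10d-d^2$ & $-(8+2d-d^2)$ & $-G_B$\\ \hline
\end{tabular}
\end{center}
\end{table}

Let $D_n$ be the number of $t\le n-4$ for which $\omega_t\cdots\omega_{t+4}$ is not a cyclic permutation of $ABABB$.

\begin{theorem}\label{thm-capital}
Let $A$ be the fair coin, and let $B$ be any fair or losing capital-dependent game of modulus 3.  Then
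$$
\mu^*=\max\{0,\mu_{ABABB}\}.
$$
If $\mu_{ABABB}>0$, there are constants $C,c>0$ such that, for every schedule and every $n$,
\begin{equation}\label{stable}
\E[S_n]\le n\mu_{ABABB}+C-cD_n.
\end{equation}
In this case (\ref{stable}) also holds for every pair of games of modulus 3 whose six win probabilities are sufficiently close to those of $A$ and $B$, with $\mu_{ABABB}$ computed for that pair.
\end{theorem}

\begin{remark}
Thus the exact region in which Parrondo's paradox occurs for some schedule is the region in which (\ref{ABABB}) is positive.  Also, $D_n$ grows linearly for every pattern other than a shift of $ABABB$, so (\ref{stable}) shows that the optimal pattern is unique up to shifts.
\end{remark}

For (\ref{capital}) with $\eps=0$ we have $\mu_B=0$ and
$$
\beta={(1-\rho)^3\over3(1+\rho)(1+\rho^2)},\qquad d={2\rho^2\over(1+\rho)^2(1+\rho^2)}.
$$

\begin{corollary}\label{cor-capital}
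For every $\rho\in(0,1)$ there is $\eps_0>0$ such that, for $0\le\eps<\eps_0$, the pattern $ABABB$ is optimal for the games (\ref{capital}), and no pattern other than its shifts is optimal.
\end{corollary}

When $\rho=1/3$ and $\eps=0$, we get $\beta=1/15$, $d=9/80$, and $\mu^*=3613392/47747645$, which confirms the conclusion of Dinis (2008).

\begin{proof}[Proof of theorem]
Game $A$ alone has rate 0, so only upper bounds are needed.  Let $\sigma_s$ be the expected profit from the first $s$ games of a run of $B$s.  By (\ref{CH}),
$$
\sigma_{s+3}=(1-d)\sigma_{s+1}+d\sigma_s+(2+d)\mu_B,\qquad s\ge0.
$$
Since $\sigma_0=0$ and $\mu_B\le0$, no schedule can win if $\sigma_1\le0$ and $\sigma_2\le0$ for every maximal run.

Suppose first that the sum of any two of $z_0,z_1,z_2$ is nonpositive.  A maximal run starts from a distribution $\bm\pi\bm P_A$, which is a mixture of uniform distributions on pairs $\{i,i+1\}$.  For such a pair, $2\sigma_1=z_i+z_{i+1}\le0$ and
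$$
2\sigma_2={3\over2}(z_i+z_{i+1})+\Big(1+{z_{i+1}-z_i\over2}\Big)z_{i+2}.
$$
This is nonpositive if $z_{i+2}\le0$.  If $z_{i+2}>0$, it is at most $-3z_{i+2}+2z_{i+2}$.  So $\mu^*=0$.

We may now assume, say, that $z_1+z_2>0$.  By (\ref{muB}),
$$
z_0\le-{z_1+z_2\over1+z_1z_2}\le-{z_1+z_2\over2}.
$$
Hence $4d-1\le z_1z_2-(z_1+z_2)^2/2\le0$, that is, $d\le1/4$.

We next locate the possible values of $(x,y)$.  Let
$$
K_0:=\{(x,y):0\le x\le3,\ y\ge0,\ x+2y\le6\},
$$
which contains $(1,1)$.  On $K_0$ we have $y+2dx\le3$.  The images of $(x,y)$ under $A$, $A\circ B$, and $A\circ B^2$ are
$$
{1\over2}(3-x,\,3-y),\quad{1\over2}(3-y,\,3+y+dx),\quad{1\over2}(3+y+dx,\,3-(1-d)y-dx),
$$
and all three lie in $K_0$ if $(x,y)$ does.  Let $K$ be the convex hull of $K_0\cup B(K_0)\cup B^2(K_0)$.  Since $B^3=(1-d)B+d\,{\rm id}$, we have $B(K)\subset K$ and $A(K)\subset K_0$.  Thus $(x,y)$ always lies in $K$, and every maximal run of $B$s starts in $K_0$.  If $\beta\le\mu_B$, it follows that $\sigma_1=\mu_B+(\beta-\mu_B)x\le0$ and $\sigma_2=2\mu_B+(\beta-\mu_B)(x+y)\le0$, so again $\mu^*=0$.

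It remains to treat $\beta>\mu_B$.  Put $\mu^+:=\max\{0,\mu_{ABABB}\}$ and choose $g_A:=\mu^+/(\beta-\mu_B)$.  By (\ref{ABABB}), $0\le g_A\le g\le g_B$ and
$$
\mu_B+(\beta-\mu_B)g_B={5\over3}\,\mu_{ABABB}-{2\over3}\,\mu^+\le\mu^+.
$$
The expected payoff of a game, less $\mu^+$, is therefore at most $\beta-\mu_B$ times $-g_A$ (for $A$) or $x-g_B$ (for $B$).  With $F:=\max_if_i$, this gives
\begin{equation}\label{telescope}
\E[S_n]\le n\mu^++(\beta-\mu_B)\big[(T_{\omega_1}\cdots T_{\omega_n}F)(1,1)-\min_KF\big].
\end{equation}

We claim that $T_AF\le F$ and $T_BF\le F$ on $K$.  Five of the ten functions $T_Af_i$ and $T_Bf_i$ are given by (\ref{cycle}).  For affine $f$ we have
$$
T_A^2f={1\over2}(f+T_Af)-{3\over2}g_A,\qquad T_B^3f=(1-d)T_Bf+df-(2+d)g_B.
$$
These identities give three more:
\begin{align}
T_Af_0&=\tfrac12(f_0+f_1)-\tfrac32g_A,\label{w1}\\
T_Af_2&=\tfrac12(f_2+f_3)-\tfrac32g_A,\\
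T_Bf_3&=(1-d)f_4+df_0-(2+d)g_B.
\end{align}
Next, comparison of coefficients in Table 1 shows that
\begin{equation}
T_Bf_1=c_0f_0+c_1f_1+c_3f_3-\delta/\Delta,
\end{equation}
where
$$
c_0:={d\over2+d},\qquad c_1:={2-3d-d^2\over2(2+d)},\qquad c_3:={1+d\over2}
$$
are positive with sum 1, and $\delta:=(1-c_1)(36-9d^2-G_A)-dG_B$.  Since $c_1\le{1\over2}$, $G_A\le108/5$, and $G_B\le36-{2\over3}G_A$,
$$
\delta\ge{1\over2}(35-G_A)-{1\over4}\Big(36-{2\over3}G_A\Big)={17\over2}-{G_A\over3}>1.
$$
Finally, Table 1 gives
\begin{equation}\label{w5}
\Delta(T_Af_4-f_0)=6(y+dx)-\tfrac32d^2(x+y)-18-12d+3d^2-\tfrac13G_A.
\end{equation}
The inequalities $y+dx\le3$ and $x+y\ge-3d$ hold on each of $K_0$, $B(K_0)$, and $B^2(K_0)$, hence on $K$.  So (\ref{w5}) is at most ${9\over2}d^3+3d^2-12d<0$ on $K$.  This proves the claim, and (\ref{telescope}) gives $\mu^*\le\mu^+$.

If $\mu_{ABABB}>0$, then $g_A>0$, and each of the five functions $T_af_i$ treated in (\ref{w1})--(\ref{w5}) is at most $F-\eta$ on $K$ for some $\eta>0$.  Suppose that $a_1\cdots a_5$ is not a cyclic permutation of $ABABB$.  In forming $T_{a_1}\cdots T_{a_5}f_i$ we must at some step leave the cycle (\ref{cycle}), so $T_{a_1}\cdots T_{a_5}F\le F-\eta$ on $K$.  At least $D_n/5$ of the windows counted by $D_n$ have starting times in one residue class modulo 5, and these are disjoint.  Now (\ref{stable}) follows from (\ref{telescope}).

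For the last assertion, regard $\tilde f_i:=(\beta-\mu_B)f_i$ as affine functions of the distribution $\bm\pi$.  Equations (\ref{cycle}) then read
$$
\tilde f_i(\bm\pi)=\bm\pi\bm\zeta_a-\mu_{ABABB}+\tilde f_{i+1}(\bm\pi\bm P_a),\qquad i\ {\rm mod}\ 5,
$$
where $a$ is the corresponding letter of $ABABB$ and $\bm\zeta_a$ is its vector of expected payoffs.  With the normalization of $\tilde f_0(\bm u)$ fixed, this linear system has a unique solution for every pair of games, so the solution is continuous in the six probabilities.  For nearby games, the five strict inequalities therefore persist on a fixed neighborhood of the compact set of distributions corresponding to $K$.  By uniform forgetting and continuity, there is $n_0$ such that, for nearby games, every product of $n_0$ transition matrices maps every distribution into that neighborhood.  The preceding argument then applies from time $n_0$ on.
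\end{proof}

\section{Schedules of history-dependent games}

Let $A$ be the fair coin and let $B$ be given by (\ref{history}) with $\eps=0$.  Put
$$
j:={\kappa-\lambda\over2(1+\kappa)}\in\Big(\!-{1\over2},{1\over2}\Big),\qquad z:={\lambda-1\over\lambda+1},\qquad w:=z^2.
$$
We assume that $jz>0$, that is, $\kappa<\lambda<1$ or $\kappa>\lambda>1$.  This is the region in which random mixtures win (Ethier and Lee 2009, Theorem 4).  If game $B$ is played at time $t$, the conditional mean of $\xi_t$ given the past is
$$
jz+j(\xi_{t-2}+\xi_{t-1})-(1-j)z\,\xi_{t-2}\xi_{t-1}.
$$
We let game $A$ be played at all times $t\le0$.  The quantities $m_t:=\E[\xi_t]/(jz)$ and $u_t:=\E[\xi_{t-1}\xi_t]/j$ vanish if $\omega_t=A$, while if $\omega_t=B$,
\begin{align*}
m_t&=1+j(m_{t-2}+m_{t-1})-(1-j)u_{t-1},\\
u_t&=1+ju_{t-1}+w[jm_{t-1}-(1-j)m_{t-2}].
\end{align*}
Define
$$
H:=w(1-j)^2,\qquad L:=H+j^2,\qquad b:=j(1-j)(1-w),\qquad c:=H-j^2.
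$$
Eliminating $u$ from $m_t-jm_{t-1}$, we obtain
\begin{equation}\label{rec}
m_t=\begin{cases}0&\text{if }\omega_t=A,\\
1+jm_{t-2}&\text{if }\omega_{t-1}\omega_t=AB,\\
2jm_{t-1}+bm_{t-2}+cm_{t-3}&\text{if }\omega_{t-1}\omega_t=BB.\end{cases}
\end{equation}
For a word of length $n$, put $R:=m_1+\cdots+m_n$, so that $\E[S_n]=jzR$.

An initial $A$ does not change $R$, so we consider only words beginning with $A$ and cut them into \textit{blocks} $AB^s$, $s\ge0$.  By (\ref{rec}), a block is affected by the past only through the last preceding value $x$ of $m$, which we call the \textit{state}.  If a block takes state $x$ to state $x'$, we define its \textit{reward} to be $1-j$ times the sum of its values of $m$, plus $j(x'-x)$.  The rewards of a word add up to $(1-j)R+O(1)$.  For the three shortest blocks we find
\begin{equation}\label{blocks}
\begin{array}{lll}
\text{block}&\text{new state}&\text{reward}\\ \hline
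A&0&-jx\\
U:=AB&U(x):=1+jx&1\\
V:=ABB&V(x):=2j+Lx&1+j+Hx.
\end{array}
\end{equation}
The maps $U$ and $V$ have fixed points $x_U:=1/(1-j)$ and $x_V:=2j/(1-L)$.  Solving for the periodic orbit of $UV^k=AB(ABB)^k$, we find that this pattern has rate
$$
\mu_k:={jz\over(1-j)(3k+2)}\bigg[1+k(1+j+Hx_V)+{H(1-L^k)[1-(1-j)x_V]\over(1-L)(1-jL^k)}\bigg].
$$

For $0\le\alpha\le1$, the \textit{mechanical schedule of slope} $\alpha$ is the one whose $n$th block is $V$ if $\lfloor(n+1)\alpha\rfloor>\lfloor n\alpha\rfloor$ and $U$ otherwise.  It is periodic if $\alpha$ is rational.  Otherwise its sequence of blocks is a Sturmian word.

\begin{theorem}\label{thm-history}
\emph{(a)} If $0<\kappa<\lambda<1$, then some pattern $AB(ABB)^k$ is optimal, so $\mu^*=\max_{k\ge0}\mu_k$.  The pattern $AB$ is optimal if $j+H\le{1\over2}$, whereas every maximizing $k$ tends to infinity as $\lambda\to0$.

\emph{(b)} If $\lambda\ge3$ and $\lambda<\kappa\le\lambda+1/\lambda$, then there is exactly one $\alpha=\alpha(\kappa,\lambda)$ for which the mechanical schedule of slope $\alpha$ is optimal.  The function $\alpha$ is continuous, and it takes every value in $[0,1)$ on the curve $\kappa=\lambda+1/\lambda$.  If $\alpha$ is irrational, then no pattern is optimal.
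\end{theorem}

\begin{remark}
When $\kappa=1/9$ and $\lambda=1/3$, we have $j=-1/10$ and $H=121/400$.  So $AB$ is optimal for the original history-dependent games, and $\mu^*=1/44$.  By part (b), the same family contains games for which the Fibonacci word in the blocks $AB$ and $ABB$ earns strictly more than every pattern.
\end{remark}

\begin{proof}
When $j<0$ we write $i:=-j$.  In case (a), $|z|(1+2i)=(1-\lambda)/(1+\kappa)$ and $1-2i=(1+2\kappa-\lambda)/(1+\kappa)$, so
\begin{equation}\label{constraint}
|z|(1+2i)<1-2i,\qquad H<(1-2i)^2,\qquad 1-L>i(4-5i).
\end{equation}
In both cases it follows that $0<L<1-|j|$.

\textit{Step 1.  Words in $U$ and $V$.}  For such a word $p$, let $r_p(x)$ be its total reward from state $x$ and $|p|$ its number of games.  Put $Y:=H/(1-L)$ and $J:=[\min(0,j)Y,\,Y]$.  Prefixing $U$ or $V$ changes the slope $y$ of the affine function $r_p$ to $jy$ or $H+Ly$.  So all these slopes lie in $J$.

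Let $M_n(\gamma)$ be the maximum of $r_p(0)-\gamma|p|$ over words of $n$ blocks.  States and slopes are bounded, so $M_{n+n'}-M_n-M_{n'}$ is bounded.  Hence $M_n(\gamma)=nM(\gamma)+O(1)$, where $M$ is continuous and decreases from $\infty$ to $-\infty$.  Fix $\gamma$ with $M(\gamma)=0$, and let $h(x)$ be the limit superior, as $n\to\infty$, of the maximum of $r_p(x)-\gamma|p|$ over words of $n$ blocks.  Then $h$ is finite, its difference quotients lie in $J$, and
\begin{equation}\label{bellman}
h(x)=\max\big\{1-2\gamma+h(U(x)),\ 1+j+Hx-3\gamma+h(V(x))\big\}.
\end{equation}
Taking $x=x_U$ shows that $\gamma\ge{1\over2}$.

The second expression in (\ref{bellman}) minus the first has difference quotients at least $Y(1-j-L)$ if $j>0$, and at least $Y(1+i)(1-i-L)$ if $j<0$.  Both bounds are positive.  So there is a threshold $\theta$ such that $U$ attains the maximum exactly when $x\le\theta$, and $V$ exactly when $x\ge\theta$.  Call a word \textit{calibrated from} $x$ if each of its blocks attains the maximum.  If $p$ takes $x$ to $x'$, then
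\begin{equation}\label{calib}
r_p(x)-\gamma|p|\le h(x)-h(x'),
\end{equation}
with equality if and only if $p$ is calibrated from $x$.

\textit{Step 2.  Changing one letter.}  Write (\ref{rec}) as $m_t=e_t+\sum_{l=1}^3a_{t,l}m_{t-l}$, where
$$
a_{t,1}\in\{0,2j\},\qquad a_{t,2}\in\{0,j,b\},\qquad a_{t,3}\in\{0,c\}.
$$
For a word of length $n$, the derivative $y_t$ of $R$ with respect to $e_t$ satisfies
\begin{equation}\label{adjoint}
y_t=1+\sum_{1\le l\le3,\ t+l\le n}a_{t+l,l}\,y_{t+l}.
\end{equation}
Suppose that we change the letter at time $t$ from $B$ to $A$.  The old sequence $m$ satisfies the new recursion except at times $t$ and $t+1$.  With $y$ computed for the new word, $R$ therefore increases by
\begin{equation}\label{gain}
-m_ty_t+\big[1-2jm_t-(b-j)m_{t-1}-cm_{t-2}\big]y_{t+1},
\end{equation}
the second term being present only if $t<n$ and $\omega_{t+1}=B$.  (The bracket is $1+jm_{t-1}-m_{t+1}$.)

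\textit{Step 3.  Proof of} (a).  We claim that among the words of length $n$ there is one that maximizes $R$, contains only the blocks in (\ref{blocks}), and has all $m_t\in[0,1]$.  Notice that $b<0$.

Suppose first that $c\ge0$, that is, $(1+i)|z|\ge i$.  By (\ref{constraint}), $i<1/3$, so $3i+c<1-i+3i^2<1$.  Also by (\ref{constraint}),
$$
2i+|b|+c=3i+(1+i)z^2=|z|+2i+2i|z|-(1-|z|)\big[(1+i)|z|-i\big]<1.
$$
Thus $2i+\max(i,|b|)+c<1$, and backward induction in (\ref{adjoint}) gives $0<y_t\le1/(1-c)$ for every word.  Take a maximizing word, and suppose that $t$ is the first time with $m_t<0$.  By (\ref{rec}), all earlier values lie in $[0,1]$, and $m_t\ge-2i-|b|>-1$.  The bracket in (\ref{gain}) is then at least $1-3i-c>0$, so (\ref{gain}) is positive, a contradiction.  Hence all $m_t\in[0,1]$.  The third $B$ of a block would have $m_t\le bm_{t-2}<0$, so no block has three $B$s.

Suppose next that $c<0$.  Let $\sigma_s(x)$ be the sum of the values of $m$ in the block $AB^s$, entered in state $x$.  For $s\ge4$, (\ref{rec}) gives
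$$
\sigma_s=(1-2i)\sigma_{s-1}+(2i+b)\sigma_{s-2}+(c-b)\sigma_{s-3}-c\,\sigma_{s-4}.
$$
This is a convex combination, since $|b|\le i(1+i)$ and $c-b=i+(1+i)w$.  So every $\sigma_s$ is a convex combination of $\sigma_0,\ldots,\sigma_3$.  These four functions have slopes
$$
0,\qquad-i,\qquad-i+L,\qquad-i+(1-2i)L+i|b|,
$$
which lie in $[-i,0]$ because $0<L<2i^2$.  If the sum of $m$ over the later blocks has slope $y$ in the state, then $AB^s$, $s\ge1$, and the later blocks together contribute
\begin{equation}\label{contribution}
(1+y)\sigma_s-y\sigma_{s-1}+{\rm const}.
\end{equation}
By backward induction, $y$ always lies in $[-i,0]$.

For $x\in[0,1]$ we have $\sigma_1=1-ix>0$, $\sigma_2-\sigma_1=-2i\sigma_1+cx<0$, and
$$
\sigma_3-\sigma_1=(1-2i)(\sigma_2-\sigma_1)+b\sigma_1<0.
$$
Hence $\sigma_s\le\sigma_1$ for all $s$.  The first block with $s\ge2$ is entered in a state $x\in[0,1]$.  Replacing it by $ABA^{s-1}$ changes (\ref{contribution}) to $\sigma_1+{\rm const}$, with the same constant, so $R$ does not decrease.  Repeating this, we reach a word with blocks $A$ and $U$ only.  This proves the claim.

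By (\ref{constraint}),
$$
i(1+Y)={i(1-i^2)\over1-L}\le{1-i^2\over4-5i}\le{1\over2}\le\gamma.
$$
So the block $A$ satisfies $ix-\gamma+h(0)\le h(x)$ for $x\in[0,1]$.  Together with (\ref{bellman}) and the claim, this gives $(1-j)R\le\gamma n+O(1)$ for all words of length $n$.  Every calibrated pattern is therefore optimal.

To find one, observe that $\theta>x_V$.  Otherwise the pattern $V$ would be calibrated from $x_V<0$, giving $\gamma=(1+j+Hx_V)/3<{1\over2}$.  The maps $F_k:=V^k\circ U$ are decreasing contractions, and $F_k(\theta)\to x_V$.  Let $k\ge0$ be least with $F_k(\theta)\le\theta$.  The fixed point $x$ of $F_k$ satisfies $x\le\theta$, so $F_l(x)\ge F_l(\theta)>\theta$ for $l<k$.  Thus the pattern $UV^k$ is calibrated from $x$.

If $j+H\le{1\over2}$, then on $[0,1]$ each reward in (\ref{blocks}) is at most half the length of its block, so $AB$ is optimal.  As $\lambda\to0$ we have $j\to0$ and $H,L\to1$.  The reward per game of $UV^k$ then tends to $(2k+1)/(3k+2)$, which is strictly increasing in $k$.  This completes the proof of (a).

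\textit{Step 4.  Only $U$ and $V$ matter in case} (b).  Put $\nu:=1-w=4\lambda/(1+\lambda)^2$.  Then $\nu\le3/4$ and
$$
0<j\le{1\over2\lambda(1+\lambda)}\le\min\Big({1\over24},{\nu^2\over10}\Big),\qquad0<b<j,\qquad0<c<w.
$$
In particular $3j+w\le1-0.7\nu$.  By (\ref{rec}) and (\ref{adjoint}), every word has
$$
0\le m_t\le{1\over1-j},\qquad1\le y_t\le{1\over0.7\nu}.
$$
Moreover, the sum of $m$ over any string of blocks is nondecreasing in the entering state.  If $t$ is the time of the third $B$ of a block, then
$$
m_t=2jm_{t-1}+bm_{t-2}\le{3j\over1-j},\qquad m_t\le\Big(2j+{1\over2}\Big)m_{t-1}\le m_{t-1},
$$
where we used $m_{t-1}\ge2jm_{t-2}$.

We apply three operations.  In a block with at least four $B$s, we change the third to $A$.  By (\ref{gain}), $R$ increases by at least
$$
{1\over1-j}\Big(\nu-j-6j^2-{3j\over0.7\nu}\Big)\ge0.8\nu-{3\over7}\nu>{\nu\over3}.
$$
In a block $ABBB$, we delete the last letter.  This does not lower the exit state, so $R$ decreases by at most $3/23$.  A block $A$ we delete altogether, which does not decrease $R$.  Since $\gamma\ge{1\over2}$, each operation increases $R-\gamma n/(1-j)$ by at least $\nu/3$, where $n$ is the current length.  After finitely many operations only $U$ and $V$ remain, and (\ref{calib}) applies.  So a word of length $n$ with $N$ blocks other than $U$ and $V$ satisfies
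$$
R\le{\gamma n\over1-j}-{\nu\over3}N+O(1).
$$
Thus $\mu^*=jz\gamma/(1-j)$, and an optimal pattern has no blocks other than $U$ and $V$.

\textit{Step 5.  Proof of} (b).  The maps $U$ and $V$ are strictly increasing.  They send $I:=[x_V,x_U]$ into itself, and
$$
V(x)\le2j+{L\over1-j}\le3j+w<1<U(x'),\qquad x,x'\in I.
$$
Let $\mathcal L$ be the set of words in $U$ and $V$ that are calibrated from some point of $I$.  It contains the factors of its elements.  It cannot contain both $UpU$ and $VpV$, because the state after $Up$ would be strictly larger than the state after $Vp$, while the former is at most $\theta$ and the latter at least $\theta$.

We use two classical facts (Lothaire 2002, Section 2.1).  A factor-closed set of binary words containing no such pair is \textit{balanced}, meaning that the numbers of $V$s in two of its words of equal length differ by at most 1.  An infinite balanced word has a limiting proportion $\alpha$ of $V$s, and it contains every factor of the mechanical word of slope $\alpha$.

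Apply these facts to an infinite word calibrated from $x_U$.  Every prefix of the mechanical schedule of slope $\alpha$ lies in $\mathcal L$, so that schedule is optimal.  Conversely, a word outside $\mathcal L$ misses equality in (\ref{calib}) by an amount bounded below on $I$.  In a pattern, and in a mechanical schedule, every factor has positive frequency.  If such a schedule is optimal, all its factors therefore lie in $\mathcal L$, and by balance its proportion of $V$s is $\alpha$.  This proves that $\alpha$ is unique, and that it is rational if some pattern is optimal.

The reward of a block is determined, up to an exponentially small error, by the blocks just before it.  The frequency of a given factor in a mechanical word is the length of an arc of the circle and is continuous in the slope.  So the rate of a mechanical schedule is jointly continuous in the slope, $\kappa$, and $\lambda$.  Its unique maximizer $\alpha(\kappa,\lambda)$ is therefore continuous.

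On $I$ the reward of $V$ is at most $1+j+w(1-j)$.  At $\lambda=3$ this is less than $3/2$, so $\alpha=0$.  It is always at most 2, so $\gamma\le(1+\alpha)/(2+\alpha)$.  As $\lambda\to\infty$ along the curve, $j\to0$ and $H,L\to1$, and comparison with the patterns $UV^k$ gives $\liminf\gamma\ge2/3$.  Hence $\alpha\to1$, and the intermediate value theorem finishes the proof.
\end{proof}

\section{Schedules of games with longer memory}

We now let the win probability of game $B$ be any function of finitely many preceding results, with rational values in $(0,1)$.  Game $A$ is still a single coin, won with probability ${1\over2}-\eps$.  The rate of any given pattern is then a computable rational number, and by Theorem 1 the optimal rate can be computed to any precision.  Its sign, however, cannot be determined.

\begin{theorem}\label{thm-undecidable}
No algorithm can decide, given a rational $\eps\in(0,{1\over2})$ and a history-dependent game $B$ as above, whether some pattern of $A$ and $B$ is winning.  This remains true under the promise that $A$, $B$, and all their random mixtures are losing.
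\end{theorem}

\begin{corollary}
Among pairs of games that have a winning pattern, the period of the shortest one is not bounded by any computable function of the data.
\end{corollary}

The idea is to play $B$ rarely and to use the intervening tosses of $A$ as storage.  The correlations of a $B$ toss with the six tosses before it will form a vector, and the gap until the next $B$ will select a matrix by which that vector is multiplied.

\begin{proof}[Proof of theorem]
We start from the following problem.  Given $6\times6$ integer matrices $\bm M_1,\ldots,\bm M_m$, an integer row vector $\bm u$, and an integer column vector $\bm v$, are there $k\ge0$ and $i_1,\ldots,i_k$ such that
\begin{equation}\label{positive}
\bm u\bm M_{i_1}\cdots\bm M_{i_k}\bm v>0\,?
\end{equation}
It is undecidable, by the usual encoding of the correspondence problem of Post (1946) with a prescribed first pair.  Indeed, read two strings over $\{1,2\}$ as integers $X$ and $Y$ in base 3.  Appending the $i$th pair of strings multiplies $(1,X,Y,X^2,XY,Y^2)$ by an integer matrix $\bm M_i$, and $1-(X-Y)^2>0$ exactly when the strings agree.

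Let $N:=m+15$, and let $\eta>0$ be a small rational number.  The constants implied by $O(\cdot)$ below are computable from the data and do not depend on $\eta$, the time, or the schedule.  A sufficiently small $\eta$ can therefore be computed.  Put
$$
\eps:={\eta^4\over2},\qquad\tau:=1-4\eps^2,\qquad\chi_t:=\xi_t+2\eps,\qquad Z_t^q:={\chi_t\chi_{t-q}\over\tau}\quad(1\le q\le7).
$$
Under game $A$, $\chi_t$ is independent of the past, with mean 0 and variance $\tau$.  We define game $B$ by requiring the conditional mean of $\chi_t$ given the past to be
$$
\phi_t:=\eta\chi_{t-7}-\eta\sum_{l=1}^{N-1}Z^7_{t-l}+\eta^3\psi_t,
$$
where, with $q$ and $q'$ running from 1 to 6,
\begin{align*}
\psi_t:={}&\sum_{i=0}^m(N+i)Z^7_{t-N-i}+\sum_qZ^q_{t-N}v_q+Z^7_{t-N}\sum_qu_q\chi_{t-q}\\
&+\sum_{i=1}^m\sum_{q,q'}Z^q_{t-N-i}(\bm M_i)_{qq'}\chi_{t-q'}.
\end{align*}
The win probability $(1+\phi_t-2\eps)/2$ is rational, lies in $(0,1)$, and depends on the last $N+m+7$ results.

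Fix a schedule, with $A$ played at all times $t\le0$.  Put
$$
\bm x_t:=(\E[Z_t^1],\ldots,\E[Z_t^6]),\qquad e_t:=\E[Z_t^7].
$$
These vanish at $A$-times, as does $\E[\chi_t]$.  Call a $B$-time \textit{crowded} if $B$ is also played at one of the $N-1$ preceding times, and \textit{isolated} otherwise.

Each $\chi_t$ has conditional mean $O(\eta)$, and $\chi_t^2=1+O(\eps)$.  Thus a product of one or three $\chi$s has mean $O(\eta)$.  It follows that $e_t=\eta+O(\eta^2)$ at every $B$-time, and then that $\E[\chi_t]=O(\eta^2)$ at every time.  Substituting once more in $\E[\phi_t]$, we find that at a $B$-time
\begin{equation}\label{penalty}
\E[\chi_t]=-\eta^2\,\#\{1\le l\le N-1:\omega_{t-l}=B\}+O(\eta^3).
\end{equation}

At an isolated time $t$ we can compute exactly.  The variables $\chi_{t-1},\ldots,\chi_{t-N+1}$ are centered, independent, and independent of all earlier ones.  We have $\E[\chi_{t-q}Z^7_{t-l}]=0$ for $1\le q\le7$ and $1\le l\le N-1$.  For if $q\ne l$, the latest of the three indices is an $A$-time occurring only once, while if $q=l$, the expectation equals $\E[\chi_{t-q-7}]$, and $q+7\le N-1$.  Therefore
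\begin{gather}
e_t=\eta,\qquad\bm x_t=\eta^3\Big(e_{t-N}\bm u+\sum_{i=1}^m\bm x_{t-N-i}\bm M_i\Big),\nonumber\\
\E[\chi_t]=\eta^3\Big(\sum_{i=0}^m(N+i)e_{t-N-i}+\bm x_{t-N}\bm v\Big).\label{isolated}
\end{gather}

For a $B$-time $t$, let $t'$ be the previous $B$-time, and call $t-t'$ its \textit{gap}.  Call $t$ \textit{regular} if both $t$ and $t'$ are isolated.  The first $B$-time counts as regular, with infinite gap.  If $t$ is regular, then no $B$-time other than $t'$ can lie in $[t-N-m,t-N]$, because $m<N$.  Since $\eta^4=2\eps$, we obtain at regular times
\begin{equation}\label{regular}
\begin{array}{lll}
\text{gap}&\bm x_t&\E[\chi_t]\\ \hline
N&\eta^4\bm u&2\eps N+\eta^3\bm x_{t'}\bm v\\
N+i,\ \ 1\le i\le m&\eta^3\bm x_{t'}\bm M_i&2\eps(N+i)\\
\text{more than }N+m&\bm0&0.
\end{array}
\end{equation}

Suppose that (\ref{positive}) holds for some $i_1,\ldots,i_k$.  Consider the pattern whose successive gaps are $N,N+i_1,\ldots,N+i_k$, repeated.  Since $\xi_t=\chi_t-2\eps$, its expected profit per period is eventually $\eta^{3k+7}\bm u\bm M_{i_1}\cdots\bm M_{i_k}\bm v$.  So it is winning.

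Suppose instead that (\ref{positive}) never holds, and take any schedule.  Call an isolated time \textit{exceptional} if $\E[\chi_t]$ exceeds $2\eps$ times its gap.  An exceptional time that is not regular is the next $B$-time after a crowded one.  A regular exceptional time $t$ has gap $N$ and $\bm x_{t'}\bm v>0$.  Follow the $B$-times backward from $t'$ for as long as they are regular with gap in $(N,N+m]$.  We cannot stop at a regular time, since (\ref{regular}) would then give $\bm x_{t'}\bm v\le0$.  So we stop at an isolated time $t''$ whose previous $B$-time is crowded, and $t$ is the first regular time of gap $N$ after $t''$.

Each crowded time thus accounts for at most two exceptional times, both later than itself.  By (\ref{penalty}), crowded and exceptional times together make a nonpositive contribution to $\sum_{t\le n}\E[\chi_t]$ when $\eta$ is small.  The other times contribute at most $2\eps n$.  Hence $\E[S_n]\le0$ for all $n$, and no schedule is winning.

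It remains to check the promise.  Let $B$ be played with probability $\gamma\in[0,1]$ at each turn, independently, and condition on the schedule.  A time $t\ge2$ is crowded with probability at least $\gamma^2$, and then $\E[\chi_t]\le-\eta^2/2$.  By (\ref{isolated}), an isolated time contributes only if there is a $B$-time in $[t-N-m,t-N]$.  This event has probability at most $(m+1)\gamma^2$, and the contribution is $O(\eta^3)$.  So the unconditional mean of $\chi_t$ is nonpositive for small $\eta$, uniformly in $\gamma$, and the mixture has rate at most $-2\eps$.
\end{proof}

\section{Does the best pattern generalize?}

Ethier and Lee (2019) considered the game $B$ of modulus $r$ that is lost when the capital is a multiple of $r$ and won otherwise, with $A$ the fair coin.  For $r=3$ this is (\ref{capital}) with $\rho=\eps=0$.  They expected a pattern $(AB)^sB^{r-2}$ to be optimal, and they showed that for odd $r$ its rate is
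\begin{equation}\label{EL}
{r\over2s+r-2}\cdot{2^s-1\over2^s+1}.
\end{equation}
For $r=3$ the expectation is correct, with $s=2$.  Indeed, the constant in (\ref{telescope}) stays bounded as $\rho\to0$, so that bound passes to the limit and gives $\mu^*=9/25$.

For $r=11$ it is false.  The maximum of (\ref{EL}) is then $165/289\approx0.5709$, attained at $s=4$.  Consider instead $(AB)^5B^7$, and let $W$ be the number of wins in its five plays of $A$.  From capital 0, one period ends at $-1$, $9$, or $11$ according as $W=0$, $W=1$, or $W\ge2$.  From capital $-2$, it ends at $-1$, $9$, or $11$ according as $W\le1$, $W=2$, or $W\ge3$.  From capital $-1$, it ends at 0.  The resulting chain on the residues $0,-2,-1$ has stationary distribution $(176,40,13)/229$, and the rate is
$$
{11\over17}\cdot{176\cdot{31\over32}+40\cdot{26\over32}\over229}={2233\over3893}\approx0.5736.
$$

We have not determined the optimal schedules for moduli greater than 3, for modulus 3 with a large bias in game $A$, or for the part of the region $\kappa>\lambda>1$ not covered by Theorem \ref{thm-history}(b).  Theorem \ref{thm-undecidable} rules out a general solution for history-dependent games.  We do not know whether the same is true of capital-dependent games of arbitrary modulus.

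\end{document}
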